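\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{as}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hth}{\widehat\theta_n}
\newcommand{\hla}{\widehat\lambda}

\begin{document}

\title{\bf A Short Proof of Sparse Consistency for Penalized Empirical Likelihood with High-Dimensional Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Empirical likelihood (EL) can accommodate exponentially many parameters and estimating equations when both the parameter and the Lagrange multiplier are penalized. The main theorem of Chang, Tang and Wu says that this criterion has a sparse and consistent local minimizer. We give a short proof based on two observations. The penalized log EL ratio is exactly zero at the truth with probability tending to one. At the minimizer over the true support, the criterion is touched from below by a function that involves only small multipliers. No differentiation of the multiplier is needed, and the rate of convergence is improved. The theorem is false exactly as printed, as we show by an example. We prove it after making explicit two requirements that the original proof uses without stating them. The accompanying asymptotic normality also fails in general, and we prove it when the selected equations are asymptotically nonrandom.
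\end{abstract}

\begin{quote}
\noindent{\sl Keywords}: Empirical likelihood; Estimating equations; Moment selection; Penalized likelihood; Resampling.

\noindent{\sl MSC2020 subject classifications}: Primary 62G20; secondary 62J07.
\end{quote}

\section{Introduction}

Many statistical models are specified only through estimating equations. Empirical likelihood (EL) turns such equations into a criterion that behaves much like a parametric likelihood (Qin and Lawless, 1994; Owen, 2001). Its usual theory needs the number $r$ of equations to be small relative to the sample size $n$, because each equation brings its own Lagrange multiplier.

Several remedies are available. Shi (2016) relaxes the moment constraints to inequalities. Chang, Tang and Wu (2018), CTW hereinafter, penalize the multiplier together with the $p$-dimensional parameter, so that $r$ and $p$ may both grow exponentially. Their Theorem 1 gives a sparse and consistent local minimizer, and their Theorem 2 concerns its limiting distribution. All references to CTW are to the arXiv version.

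The approach is extended to invalid moments by Chang, Shi and Zhang (2021), and to dependent data by Chang, Hu, Shi and Zhang (2025). The consistency theorems in these two papers ask for more. The tuning parameter of the multiplier must dominate a uniform noise level. No sample moment at the estimator may fall just below the selection threshold. The results are also stated for parameter penalties that are flat near the nonzero coefficients.

In this paper, we prove the consistency theorem of CTW without these three requirements. The original argument builds on three propositions and a lemma. It differentiates the multiplier by the implicit function theorem, bounds the change in the multiplier when the null coordinates are shrunk, and then treats sparsity separately. Our argument has two main steps.
\begin{enumerate}
\item If only a few centered sample means exceed a threshold, then none exceeds a slightly larger one. This follows by redrawing a fraction of the sample, and it makes the EL term vanish at the truth. When the parameter penalty is flat near the nonzero coefficients, the proof ends here.
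\item In general, we minimize over a box on the true support and confine the multiplier to one small ball. This gives a lower bound for the criterion that is exact on the support near the minimizer. Its slope in the null coordinates is smaller than that of the penalty. Sparsity and local minimality follow together.
\end{enumerate}

The printed statement has to be amended, since Section \ref{s:ex1} gives a counterexample to it. We make two changes, both of which are used in the original proof and covered by the assumptions of the two later papers. First, the effective equations are counted at a threshold lower by an arbitrary fixed factor. The counterexample shows that this change cannot be omitted. Second, we state a bound on the largest value of the effective estimating functions. It holds automatically for flat penalties, and for every penalty when the multiplier's tuning parameter is $O(n^{-1/4})$. We do not know whether it is needed in the remaining cases.

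Some ingredients are familiar. Quadratic bounds for the inner problem are as in Newey and Smith (2004). Solving on a candidate support and then checking the subgradient conditions is the method of Wainwright (2009), and it also appears in Proposition 3 of CTW. Letting the penalty dominate in the null coordinates goes back to Fan and Li (2001). The resampling uses an exchangeable pair in the sense of Stein (1986). Chang et al.\ (2025, Remark 2) note that no equation is selected at the truth if the tuning parameter dominates the noise level. Here that conclusion is derived without such an assumption.

Section \ref{s:setup} describes the estimator and the conditions, and Section \ref{s:main} states the results. Two counterexamples are in Section \ref{s:ex}, followed by a discussion in Section \ref{s:disc}. Section \ref{s:proofs} contains the proofs.

\section{Penalized empirical likelihood}\label{s:setup}

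\subsection{An overview of the estimator}

Let $X_1,\dots,X_n$ be independent and identically distributed, and let $g(X;\theta)\in\mathbb R^r$, $r\ge2$, be an estimating function with $\theta\in\Theta\subset\mathbb R^p$. All of these may depend on $n$. Write $\E_n$ for the sample average and $\|h\|_n=(\E_nh^2)^{1/2}$. We often suppress the argument $X$, and we put $\bar g(\theta)=\E_ng(\theta)$ and $\mu(\theta)=\E g(\theta)$. A set used as a subscript selects coordinates. The letters $c$ and $C$ denote positive constants free of $n$, and ``w.p.a.1'' means with probability approaching one.

The truth $\theta_0=(\theta_1^0,\dots,\theta_p^0)^\T$ satisfies $\mu(\theta_0)=0$ and has support $\cS$ of size $s\geq1$. Let
\[
B(t)=\{\theta:|\theta_\cS-\theta_{0,\cS}|_\infty\le t,\ \theta_{\cS^c}=0\}.
\]

The penalties $P_{1,\pi}$ and $P_{2,\nu}$ vanish at zero, are continuous and nondecreasing on $[0,\infty)$, and are continuously differentiable on $(0,\infty)$. Their slopes at $0^+$ are $\pi_0=\pi\rho_1'(0^+)$ and $\nu_0=\nu\rho_2'(0^+)$, where $\rho_1'(0^+)$ and $\rho_2'(0^+)$ are positive constants. The penalty $P_{2,\nu}$ is convex, with second derivative uniformly bounded near zero. Thus $P_{2,\nu}(t)\ge\nu_0t$ for all $t\geq0$, and $P_{2,\nu}(t)\le\nu_0t+Ct^2$ for $t\le c$.

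Given an open interval $\mathcal V\subset(-1,\infty)$ containing zero, define
\[
f(\lambda;\theta)=\E_n\log\{1+\lambda^\T g(\theta)\}-\sum_{j=1}^rP_{2,\nu}(|\lambda_j|)
\]
if $\lambda^\T g(X_i;\theta)\in\mathcal V$ for all $i$, and $f(\lambda;\theta)=-\infty$ otherwise. The criterion of CTW is
\[
S_n(\theta)=Q(\theta)+P(\theta),\qquad Q(\theta)=\sup_\lambda f(\lambda;\theta),\qquad P(\theta)=\sum_{k=1}^pP_{1,\pi}(|\theta_k|).
\]
The function $Q$ is nonnegative, and it is lower semicontinuous as a supremum of such functions. Since $\log(1+x)\le x$,
\begin{equation}\label{zero}
|\bar g(\theta)|_\infty<\nu_0\quad\Longrightarrow\quad Q(\theta)=0,\text{ attained only at }\lambda=0.
\end{equation}

\subsection{Regularity conditions}

Let $b_n=\max\{P(\theta_0),\nu^2\}$. Let $c_n\to0$ satisfy $b_n^{1/(2\beta)}=o(c_n)$, with $\beta$ as in Condition 1 below, and let $B(c_n)$ lie in the interior of $\Theta$. For a constant $C_*\in(0,1]$, put
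\[
\cM_\theta=\{j:|\bar g_j(\theta)|\ge C_*\nu_0\}.
\]
The number of effective equations is measured by a sequence $\ell_n$ with
\begin{equation}\label{ell}
\max_{\theta\in B(c_n)}|\cM_\theta|\le\ell_n\quad\text{w.p.a.1}.
\end{equation}
As in CTW, $\ell_n$ is treated as nonrandom and $\ell_n\ge s$. The conditions are numbered as they are there.

\begin{as}
There is a positive function $\Delta$, with $\liminf_{t\to0^+}t^{-\beta}\Delta(t)>0$ for some $\beta>0$, such that $|\mu(\theta)|_\infty\ge\Delta(t)$ whenever $\theta_{\cS^c}=0$ and $|\theta-\theta_0|_\infty>t$.
\end{as}
\begin{as}
Each $g_j(X;\cdot)$ is continuously differentiable.
\end{as}
\begin{as}
For some $\gamma>4$, $\max_j\E\sup_{\theta}|g_j(\theta)|^\gamma\le C$.
\end{as}
\begin{as}
The eigenvalues of $\E\{g_\cF(\theta_0)g_\cF(\theta_0)^\T\}$ lie in $[c,C]$ whenever $|\cF|\le\ell_n$.
\end{as}
\begin{as}
Uniformly in $\theta\in\Theta$ and $j\le r$,
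\[
\max_{k\notin\cS}\|\partial_kg_j(\theta)\|_n^2=O_p(\xi_n),\quad
\max_{k\in\cS}\|\partial_kg_j(\theta)\|_n^2=O_p(\omega_n),\quad
\E_ng_j^4(\theta)=O_p(\varrho_n).
\]
\end{as}
\begin{as}
For some $\chi_n\ge0$, we have $P_{1,\pi}'(t)\le C\chi_n$ for all $t>0$ within distance less than $c_n$ of some $|\theta_k^0|$, $k\in\cS$.
\end{as}

Condition 2 omits two bounds of CTW that we do not need. Condition 6 is implied by theirs. After decreasing $c_n$, it is also implied by the alternative they offer under a minimal signal strength. That alternative gives $\chi_n=0$ for the SCAD and MCP penalties, which is the case they emphasize.

\section{Consistency and limiting distribution}\label{s:main}

Theorem 1 of CTW takes $C_*=1$. With $\kappa_n=\max\{\ell_n^{1/2}n^{-1/2},s^{1/2}\chi_n^{1/2}b_n^{1/(4\beta)}\}$, it assumes
\begin{equation}\label{ctw}
\begin{gathered}
\log r=o(n^{1/3}),\quad\varrho_n=o(n^2),\quad s^2\ell_n\omega_nb_n^{1/\beta}=o(1),\quad\ell_n^2\varrho_n\log r=o(n),\\
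\max\{b_n,\ell_n\kappa_n^2\}=o(n^{-2/\gamma}),\quad\ell_n^{1/2}\varrho_n^{1/2}\kappa_n=o(\nu),\\
\ell_n^{1/2}\xi_n^{1/2}\max\{\ell_n\nu,s^{1/2}\chi_n^{1/2}b_n^{1/(4\beta)}\}=o(\pi).
\end{gathered}
\end{equation}
It asserts that $S_n$ has a local minimizer with $|\widehat\theta_{n,\cS}-\theta_{0,\cS}|_\infty=O_p\{b_n^{1/(2\beta)}\}$ and with $\widehat\theta_{n,\cS^c}=0$ w.p.a.1.

Put $\tau_n=(s\chi_n\nu^{1/\beta})^{1/2}$. Since $\nu^2\le b_n$, we have $\tau_n\le s^{1/2}\chi_n^{1/2}b_n^{1/(4\beta)}\le\kappa_n$. We use only the following consequences of \eqref{ctw}:
\begin{equation}\label{rates}
\begin{gathered}
s^2\ell_n\omega_n\nu^{2/\beta}=o(1),\qquad\ell_n^2\varrho_n\log r=o(n),\\
\ell_n\varrho_n^{1/2}n^{-1/2}+\tau_n=o(\nu),\qquad\ell_n^{1/2}\xi_n^{1/2}\tau_n=o(\pi).
\end{gathered}
\end{equation}

The first amendment is to take $C_*<1$. CTW do so implicitly when they apply their Proposition 3 with $\ell_n$ in place of its $m_n$. Equivalently, one may keep their $\ell_n$ and multiply $\nu$ by any fixed factor larger than one, which does not affect \eqref{ctw}.

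The second amendment is
\begin{equation}\label{H}
\tau_nH_n=o_p(1),\qquad\text{where }H_n=\sup_{\theta\in B(c_n)}\max_{i\le n}|g_{\cM_\theta}(X_i;\theta)|_2.
\end{equation}
Under \eqref{ctw}, this holds in each of the following cases.
\begin{itemize}
\item[(a)] $\chi_n=0$.
\item[(b)] $\nu=O(n^{-1/4})$. Indeed, Condition 5 gives $H_n=O_p\{\ell_n^{1/2}(n\varrho_n)^{1/4}\}$, and $\varrho_n$ is bounded away from zero, so $\tau_nH_n=o_p(n^{1/4}\nu)$.
\item[(c)] $H_n=O_p(\ell_n^{1/2}n^{1/\gamma})$. CTW use this bound at their estimator, applying Markov's inequality as if the set of equations were nonrandom. The two later papers assume $\sup_\theta\max_j\E_n|g_j(\theta)|^\gamma=O_p(1)$, which implies it.
\end{itemize}

Fix a constant $K$ such that $d=K\nu^{1/\beta}$ satisfies $\Delta(d/2)\ge4\nu_0$ for large $n$. Then $d=o(c_n)$. Write $B=B(d)$ and $\partial B=\{\theta\in B:|\theta-\theta_0|_\infty=d\}$. The first two results describe the sample moments at the center and on the boundary of this box. Both assume $C_*<1$, Conditions 1--5 and \eqref{rates}.

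\begin{proposition}\label{p1}
W.p.a.1, $|\bar g(\theta_0)|_\infty<\nu_0$, and hence $Q(\theta_0)=0$.
\end{proposition}

\begin{proposition}\label{p2}
W.p.a.1, $|\bar g(\theta)|_\infty>2\nu_0$ for all $\theta\in\partial B$.
\end{proposition}

The corresponding step of CTW treats each fixed $\theta$. Proposition \ref{p2} supplies the uniformity that is needed at a random minimizer.

\begin{theorem}\label{t1}
Let $C_*<1$, and assume Conditions {\rm1--6}, \eqref{rates} and \eqref{H}. Then w.p.a.1 $S_n$ has a local minimizer $\hth$ in $\Theta$ such that
\[
|\widehat\theta_{n,\cS}-\theta_{0,\cS}|_\infty\le K\nu^{1/\beta}\le Kb_n^{1/(2\beta)},\qquad\widehat\theta_{n,\cS^c}=0.
\]
The maximizer $\hla$ of $f(\cdot\,;\hth)$ exists, is unique, is supported in $\cM_{\hth}$, and satisfies $|\hla|_2\le C\tau_n$. If $\chi_n=0$, one may take $\hth=\theta_0$.
\end{theorem}

For the limiting distribution, let $\cR_n$ be the support of $\hla$. With all functions evaluated at $\hth$, put
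\[
G=\nabla_{\theta_\cS}\bar g_{\cR_n},\quad V=\E_n(g_{\cR_n}g_{\cR_n}^\T),\quad\eta=\E_n\frac{g_{\cR_n}}{1+\hla^\T g},\quad J=G^\T V^{-1}G,\quad\psi=J^{-1}G^\T V^{-1}\eta.
\]
Theorem 2 of CTW asserts that, for nonrandom unit vectors $\alpha\in\mathbb R^s$,
\begin{equation}\label{clt}
n^{1/2}\alpha^\T J^{1/2}(\widehat\theta_{n,\cS}-\theta_{0,\cS}-\psi)\xrightarrow{d}N(0,1).
\end{equation}
This needs a restriction on $\cR_n$. If $\chi_n=0$, Theorem \ref{t1} gives $\cR_n=\emptyset$, and $\psi$ is undefined. Section \ref{s:ex2} shows that \eqref{clt} can also fail when $|\cR_n|=s$.

\begin{as}
Each $g_j(X;\cdot)$ is twice continuously differentiable, and $\|\partial_k\partial_lg_j(\theta)\|_n^2=O_p(\varpi_n)$ uniformly in $\theta$, $j$ and $k,l\in\cS$.
\end{as}
\begin{as}
The singular values of $\E\nabla_{\theta_\cS}g_\cF(\theta_0)$ lie in $[c,C]$ whenever $s\le|\cF|\le\ell_n$.
\end{as}

\begin{theorem}\label{t2}
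Assume the hypotheses of Theorem {\rm\ref{t1}}, Conditions {\rm7--8}, and
\begin{equation}\label{rates2}
\begin{gathered}
ns\chi_n^2+n\ell_n\tau_n^4(s\omega_n+n^{2/\gamma})+n\ell_n^3s^2\varpi_n\nu^4=o(1),\\
\ell_n^2s^2(\omega_n+s\varpi_n)\nu^{2/\beta}+n^{-1}\ell_n^2(s\omega_n+\ell_n)=o(1).
\end{gathered}
\end{equation}
Suppose that $\cR_n=\cF_n$ w.p.a.1 for nonrandom sets with $|\cF_n|\ge s$, and that $\E\{\partial_kg_j(\theta_0)\}^2\le C\omega_n$ for $j\in\cF_n$ and $k\in\cS$. Then \eqref{clt} holds.
\end{theorem}

The rates \eqref{rates2} follow from those in Theorem 2 of CTW. The two assumptions involving $\cF_n$ are additional. A related linear expansion with random $\cR_n$ is stated in Proposition 2 of Chang, Chen, Tang and Wu (2021).

\section{Two examples}\label{s:ex}

Both examples use $P_{1,\pi}(t)=\pi t$, $P_{2,\nu}(t)=\nu t$ and $\mathcal V=(-1,\infty)$. The estimating functions are bounded, and we take $\gamma=8$. The function $f(\cdot\,;\theta)$ tends to $-\infty$ at infinity and at the boundary of its domain, so it has a maximizer $\lambda$. Put $x=\lambda^\T g(\theta)$, $W=\E_n(1+x)^{-1}$ and $\eta_j=\E_n\{g_j/(1+x)\}$. The subgradient conditions give
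\begin{equation}\label{kkt}
|\eta_j|\le\nu,\qquad\lambda_j\eta_j=\nu|\lambda_j|,\qquad1-W=\E_n\frac{x}{1+x}=\nu|\lambda|_1.
\end{equation}

We also use the theorem of Danskin (1967). Suppose that $f$ and $\nabla_\theta f$ are jointly continuous and that the maximizer over a compact set is unique at $\theta$. Then the maximum is differentiable at $\theta$, with gradient $\nabla_\theta f$ evaluated at the maximizer. When $\lambda$ is unique, this applies to $Q$, because the maximizers at nearby points stay in a small closed ball about $\lambda$.

\subsection{Failure of sparse consistency when $C_*=1$}\label{s:ex1}

Let $\theta_0=(1,0,0)^\T$, let $\Theta$ be the cube of radius $1/4$ about $\theta_0$, and write $t=1-\theta_1$. Take
\[
\nu=n^{-1/6},\qquad\pi=\nu^2,\qquad\epsilon=\nu^{5/4},\qquad\zeta=\nu^{5/2}.
\]
For large $n$, choose smooth odd functions $\phi_1,\phi_2$ with slopes in $[0,2]$ as follows. The function $\phi_2$ equals $\nu-\zeta$ on $[\nu,\infty)$. The function $\phi_1$ rises from $\nu-\zeta$ to $\nu+2\zeta$ on $[\nu,2\nu]$, with slope at most $4\zeta/\nu$ there, and $\phi_1(t)\ge t/4$ for $t\ge0$. With $X$ uniform on $\{-1,1\}$, set
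\[
g_1=X+\phi_1(t)+\epsilon\theta_2,\qquad g_2=-X+\phi_2(t)+\epsilon\theta_3.
\]

We work on the event $|\E_nX|<\zeta$, which holds w.p.a.1. There $|\bar g_2|<\nu$ whenever $\theta_{\cS^c}=0$, so $\ell_n=1$ if $C_*=1$. Conditions 1--6 hold in the form printed by CTW, with
\[
\beta=1,\quad\xi_n=\epsilon^2,\quad\omega_n=\varrho_n=1,\quad\chi_n=b_n=\nu^2,\quad\kappa_n=\nu^{3/2}.
\]
The requirements \eqref{ctw} and \eqref{H} hold as well.

Suppose that $(1-t,0,0)^\T$ is a local minimizer with $|t|<1/4$. If $|t|\le\nu$, then $Q$ vanishes nearby by \eqref{zero}, and increasing $t$ decreases $S_n$. Hence $|t|>\nu$. Then $\phi_1+\phi_2\ne0$, and both values of $X$ occur in the sample, so $f$ is strictly concave in $\lambda$. By Danskin's theorem, local minimality requires
\[
W\lambda_1\phi_1'(t)=\pi,\qquad\epsilon W|\lambda_j|\le\pi\quad(j=1,2).
\]
Thus $\phi_1'(t)\ge\epsilon>4\zeta/\nu$. This forces $|t|>2\nu$, and therefore $|\phi_1+\phi_2|\ge2\nu+\zeta$.

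On the other hand, $|g_j|\le2$ gives $1-W\le2W|\lambda|_1\le4\pi/\epsilon$, so $W\ge1/2$. Since $\eta_1+\eta_2=W(\phi_1+\phi_2)$, \eqref{kkt} yields
\[
|\phi_1+\phi_2|\le\frac{2\nu}{W}=2\nu+\frac{2\nu^2|\lambda|_1}{W}\le2\nu+\frac{16\nu^2\pi}{\epsilon}=2\nu+o(\zeta).
\]
This is a contradiction. So w.p.a.1 no interior local minimizer has $\theta_{\cS^c}=0$. With $C_*<1$, both equations are counted in $\ell_n$, and Condition 4 excludes the example.

\subsection{Failure of normality under random selection}\label{s:ex2}

Let $p=s=1$, $r=\ell_n=2$, $\Theta=[1/2,3/2]$ and $g_j=Y_j-\theta$. Here $Y_1,Y_2$ are independent uniform variables with mean $\theta_0=1$ and variance one. Take $\nu=n^{-1/3}$ and $\pi=\chi_n=n^{-1}$. As $\cS^c$ is empty, $\xi_n$ may be arbitrarily small. All hypotheses of Theorem 2 of CTW hold, for any $C_*$.

Let $\hth=1+O_p(\nu)$ be any local minimizer. At this point $\bar g=O_p(\nu)$, and $\E_ngg^\T$ tends to the identity in probability. By concavity and Taylor expansion, $\lambda=O_p(\nu)$, $W=1+o_p(1)$, and
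\[
\eta_j=\bar Y_j-\hth-\lambda_j+o_p(|\lambda|_2).
\]
If $\lambda_1\lambda_2<0$, then \eqref{kkt} gives $|\bar Y_1-\bar Y_2|\ge2\nu+o_p(\nu)$, which has vanishing probability. Stationarity gives $W(\lambda_1+\lambda_2)=\pi$. So w.p.a.1 $\lambda$ is nonnegative and nonzero, and $\lambda=O_p(n^{-1})$.

It follows that $\max_j\eta_j=\nu$, and that w.p.a.1 $\cR_n$ contains only the index of the larger sample mean. Hence $\psi=-\nu$, $J=1+o_p(1)$, and
\[
n^{1/2}J^{1/2}(\hth-1-\psi)=n^{1/2}\max_{j=1,2}(\bar Y_j-1)+o_p(1).
\]
The limit is the maximum of two independent standard normal variables, so \eqref{clt} fails.

\section{Discussion}\label{s:disc}

The penalty on the multiplier makes the EL term vanish on a neighborhood of the truth. This explains why consistency has a short proof. It also limits what the theorem says: for flat penalties the truth is itself a local minimizer, so existence alone gives no guarantee for a computed solution.

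The failure in Section \ref{s:ex2} is a selection effect of the kind studied by Leeb and P\"otscher (2005). Lemma 4 of CTW gives a normal approximation uniformly over nonrandom sets of equations, and this does not transfer to a set chosen from the same data. Valid inference under random selection remains to be studied, as does the removal of \eqref{H} when $\chi_n>0$ and $n^{1/4}\nu$ is unbounded.

\section{Proofs}\label{s:proofs}

By Conditions 3 and 4 and Chebyshev's inequality, $\E_ng_1^4(\theta_0)\ge\|g_1(\theta_0)\|_n^4\ge c$ w.p.a.1. Thus $\varrho_n$ is bounded away from zero. The rate conditions survive multiplying $\xi_n,\omega_n,\varrho_n$ by a factor that diverges slowly enough. We may therefore assume that $\varrho_n\ge1$ and that the bounds in Condition 5 hold w.p.a.1 with constant one. In particular, $s\le\ell_n=o(n^{1/2}\nu)$.

Put $\sigma=s\omega_n^{1/2}d=o(\ell_n^{-1/2})$. Integrating along segments gives, w.p.a.1,
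\begin{equation}\label{lip}
\max_j\|g_j(\theta)-g_j(\theta')\|_n\le\sigma|\theta-\theta'|_\infty/d\qquad(\theta,\theta'\in B).
\end{equation}

For a centered function $Y$ of one observation,
\begin{equation}\label{exp}
\PP(|\E_nY|\ge t,\ \E_nY^2+\E Y^2\le v)\le2e^{-nt^2/(2v)};
\end{equation}
see Bercu and Touati (2008). Indeed, $e^{y-y^2/2}\le1+y+y^2/2$ gives $\E\exp\{uY-u^2(Y^2+\E Y^2)/2\}\le1$. Now multiply over the observations and apply Markov's inequality with $u=\pm t/v$.

Apply \eqref{exp} to the $r^2$ centered products $g_j(\theta_0)g_k(\theta_0)$, with $v=C\varrho_n$. By \eqref{rates}, their sample means are uniformly $o_p(\ell_n^{-1})$. Together with Condition 4 and \eqref{lip}, this shows that w.p.a.1
\begin{equation}\label{eig}
c|u|_2\le\|u^\T g(\theta)\|_n\le C|u|_2
\end{equation}
for all $\theta\in B$ and all $u$ with at most $\ell_n$ nonzero coordinates.

\subsection{Proof of Proposition \ref{p1}}

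All functions are evaluated at $\theta_0$. Let $m=\lfloor(1-C_*)n/2\rfloor$, and replace $X_1,\dots,X_m$ by independent copies $X_1',\dots,X_m'$. The new sample mean is
\[
\bar g'=\bar g-D+D',\qquad D=\frac1n\sum_{i\le m}g(X_i),\qquad D'=\frac1n\sum_{i\le m}g(X_i').
\]
The set $\cM'=\{j:|\bar g_j'|\ge C_*\nu_0\}$ is independent of $D$. By \eqref{ell}, it has at most $\ell_n$ elements w.p.a.1. Conditioning on it gives
\begin{equation}\label{small}
|D_{\cM'}|_2=O_p\{(\ell_n/n)^{1/2}\}=o_p(\nu).
\end{equation}

Let $j$ be the first index maximizing $|\bar g_j|$. It is a function of the unordered sample. Given that sample, $X_1,\dots,X_m$ are drawn without replacement. So $D_j$ has conditional mean $(m/n)\bar g_j$ and conditional variance at most $\|g_j\|_n^2/n$. Also, $D'$ is independent of $j$. By \eqref{eig},
\[
D_j=(m/n)\bar g_j+O_p(n^{-1/2}),\qquad\bar g_j'=(1-m/n)\bar g_j+O_p(n^{-1/2}).
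\]
Suppose that $|\bar g_j|\ge\nu_0$. Outside an event of vanishing probability, the first relation gives $|D_j|\ge c\nu$. The second gives $j\in\cM'$, because $1-m/n\ge(1+C_*)/2>C_*$. By \eqref{small}, the probability that both happen tends to zero. \hfill$\Box$

\subsection{Proof of Proposition \ref{p2}}

By the choice of $d$, we have $|\mu(\theta)|_\infty\ge4\nu_0$ on $\partial B$. Splitting the sequence of sample sizes, we consider two cases.

\medskip\noindent{\it Case 1: $\nu\ge n^{-1/2}\log n$ or $s=1$.}
Take a $\nu d$-net of $\partial B$ in the sup-norm with $N\le(1+2/\nu)^s\le n^s$ points. If $s=1$, then $N=2$. In either event $\log N=o(n\nu^2)$, since $s=o(n^{1/2}\nu)$.

At each net point choose $j$ with $|\mu_j(\theta)|\ge4\nu_0$. Apply \eqref{exp} to $g_j(\theta)-\mu_j(\theta)$ with $t=\nu_0$. Condition 3 and \eqref{eig} allow a constant $v$. A union bound gives $|\bar g|_\infty\ge3\nu_0$ on the net w.p.a.1. By \eqref{lip}, $|\bar g|_\infty\ge3\nu_0-\sigma\nu>2\nu_0$ on all of $\partial B$.

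\medskip\noindent{\it Case 2: $\nu<n^{-1/2}\log n$ and $s\ge2$.}
This narrow range requires some standard inequalities for independent random signs $\varepsilon_i$. Let $Z_T=\sup_{t\in T}|\sum_i\varepsilon_it_i|$, where $T\subset\mathbb R^n$ lies in the centered Euclidean ball of radius $R$ and has covering numbers $N(u)$.
\begin{itemize}
\item[(i)] $\mathrm{var}(Z_T)\le4R^2$ and $\E Z_T\le C\int_0^R\{\log2N(u)\}^{1/2}\,du$. These are the Efron--Stein and Dudley inequalities (Boucheron, Lugosi and Massart, 2013, Chapters 3 and 13).
\item[(ii)] If $T$ consists of $r$ points at mutual distance at least $a$, each with sup-norm at most $b$, then $\E Z_T\ge c\min\{a(\log r)^{1/2},a^2/b\}$. This is Talagrand's Sudakov minoration (Bednorz and Lata{\l}a, 2014, Theorem 2.7).
\item[(iii)] If $\mathrm{var}(h)\le nt^2/8$ throughout a class of functions, then $\PP(\sup_h|\E_nh-\E h|>t)\le4\PP(\sup_h|\E_n\varepsilon h|>t/4)$ (Pollard, 1984, Section II.3).
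\end{itemize}

We first show that $\log r=O(n\nu^2)$. Split $\bar g(\theta_0)=D^++D^-$ according to the signs $\varepsilon_i$. Given the signs, the two parts are independent and centered. At the index where one part is largest in absolute value, the other is therefore $O_p(n^{-1/2})$. By Proposition \ref{p1}, $|D^\pm|_\infty\le\nu_0+O_p(n^{-1/2})$.

Let $T$ consist of the $r$ vectors $\{g_j(X_i;\theta_0)/n\}_{i\le n}$. Then $Z_T=|D^+-D^-|_\infty\le3\nu_0$ w.p.a.1. Since $\ell_n\ge2$, \eqref{eig} and Condition 5 allow $R=Cn^{-1/2}$, $a=cn^{-1/2}$ and $b=(n\varrho_n)^{1/4}/n$. Applying (ii) and the variance bound conditionally on the data, we obtain
\[
\min\{(n^{-1}\log r)^{1/2},(n\varrho_n)^{-1/4}\}=O(\nu).
\]
In the present case \eqref{rates} gives $\varrho_n\le\log^2n$, so $\nu=o\{(n\varrho_n)^{-1/4}\}$. Hence $\log r=O(n\nu^2)$.

Now consider the increments $h=g_j(\theta)-g_j(\theta_0)$, with $j\le r$ and $\theta\in B$. By \eqref{lip}, $\|h\|_n\le\sigma$, and for $u\le1$ the class is covered by $r(3/u)^s$ balls of $\|\cdot\|_n$-radius $u\sigma$. Dudley's inequality gives
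\[
\sup_h|\E_n\varepsilon h|=O_p[\sigma\{(s+\log r)/n\}^{1/2}]=o_p(\nu).
\]
By (iii) and Condition 3, $\bar g(\theta)=\bar g(\theta_0)+\mu(\theta)+o_p(\nu)$ in sup-norm, uniformly on $B$. Proposition \ref{p1} then gives $|\bar g|_\infty\ge3\nu_0-o_p(\nu)$ on $\partial B$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t1}}

We work on the events established above. If $\chi_n=0$, then $S_n(\theta)\ge P(\theta)\ge P(\theta_0)=S_n(\theta_0)$ for all $\theta$ near $\theta_0$, and \eqref{zero} completes the proof.

Let $\chi_n>0$, and let $\hth$ minimize the lower semicontinuous function $S_n$ over the compact set $B$. By Proposition \ref{p1} and Condition 6,
\[
Q(\hth)\le P(\theta_0)-P(\hth)\le Cs\chi_nd<\tau^2,
\]
where $\tau$ is a suitable constant multiple of $\tau_n$. For a constant $A>1$ chosen below, define
\[
\cF=\cM_{\hth},\qquad\Lambda=\{\lambda:\lambda_{\cF^c}=0,\ |\lambda|_2\le A\tau\},\qquad q(\theta)=\max_{\lambda\in\Lambda}f(\lambda;\theta)\le Q(\theta).
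\]
By \eqref{H} and continuity, w.p.a.1 there is a cube $U\subset\Theta$ centered at $\hth$ on which
\[
\lambda^\T g(X_i;\theta)\in\mathcal V\cap(-\tfrac12,\tfrac12)\quad(\lambda\in\Lambda,\ i\le n),\qquad|\bar g_j(\theta)|<C_*\nu_0\quad(j\notin\cF).
\]
The function $q$ is continuous on $U$, so we may also assume that $q<\tau^2$ there. The size of $U$ may depend on $n$ and on the data.

\medskip\noindent{\it Step 1: $q=Q$ on $U\cap B$.}
Fix $\theta\in U\cap B$ and put $L(\lambda)=\lambda^\T\bar g(\theta)-\nu_0|\lambda|_1$. We have $x-x^2\le\log(1+x)\le x-x^2/5$ for $|x|\le1/2$. With \eqref{eig} and the bounds on $P_{2,\nu}$, this gives
\[
L(\lambda)-C_2|\lambda|_2^2\le f(\lambda;\theta)\le L(\lambda)-C_1|\lambda|_2^2\qquad(\lambda\in\Lambda),
\]
where $C_1,C_2>0$ do not depend on $A$. Use the lower bound at $|\lambda|_2=\tau$, together with $q<\tau^2$. As $L$ is positively homogeneous, we get
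\begin{equation}\label{L}
L(\lambda)\le(1+C_2)\tau|\lambda|_2\qquad\text{whenever }\lambda_{\cF^c}=0.
\end{equation}
Take $A=1+(1+C_2)/C_1$. The upper bound then gives $f(\lambda;\theta)<0=f(0;\theta)$ when $|\lambda|_2=A\tau$. So the norm constraint is inactive at the maximizer $\lambda$ over $\Lambda$, and the subgradient conditions hold in the coordinates of $\cF$. For $j\notin\cF$, with $x=\lambda^\T g(\theta)$,
\[
\Big|\E_n\frac{g_j(\theta)}{1+x}\Big|\le|\bar g_j(\theta)|+2\|g_j(\theta)\|_n\|x\|_n\le C_*\nu_0+C\tau<\nu_0.
\]
Thus they hold in all coordinates. By concavity, $\lambda$ is a global maximizer and $q(\theta)=Q(\theta)$. The strict inequality forces every maximizer to vanish off $\cF$. On such vectors $f$ is strictly concave by \eqref{eig}, so the maximizer is unique. At $\theta=\hth$, this proves the assertions about $\hla$.

\medskip\noindent{\it Step 2: local minimality.}
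Applying \eqref{L} to signed coordinate vectors gives $|\bar g(\hth)|_\infty\le\nu_0+C\tau\le2\nu_0$. Hence $\hth\notin\partial B$ by Proposition \ref{p2}. For $\theta\in U$, let $\theta^\circ$ be obtained by setting $\theta_{\cS^c}$ to zero. After shrinking $U$, we have $\theta^\circ\in U\cap B$ and
\[
P(\theta)\ge P(\theta^\circ)+\tfrac12\pi_0|\theta_{\cS^c}|_1.
\]
For $\lambda\in\Lambda$ and $k\notin\cS$, Condition 5 and \eqref{rates} give, throughout $U$,
\[
|\partial f(\lambda;\theta)/\partial\theta_k|\le2|\lambda|_1\xi_n^{1/2}\le2A\ell_n^{1/2}\xi_n^{1/2}\tau\le\tfrac12\pi_0.
\]
Therefore $q(\theta)\ge q(\theta^\circ)-\frac12\pi_0|\theta_{\cS^c}|_1$. By Step 1, for every $\theta\in U$,
\[
S_n(\theta)\ge q(\theta)+P(\theta)\ge q(\theta^\circ)+P(\theta^\circ)=S_n(\theta^\circ)\ge S_n(\hth).
\]
Since $\hth\in B$, the theorem follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{t2}}

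Work on the event $\cR_n=\cF_n$, and restrict $g$ and $\hla$ to these coordinates, of which there are at most $\ell_n$. Put $\delta=\widehat\theta_{n,\cS}-\theta_{0,\cS}$, $x=\hla^\T g(\hth)$, $G_0=\E\nabla_{\theta_\cS}g(\theta_0)$ and $V_0=\E\{g(\theta_0)g(\theta_0)^\T\}$. Chebyshev's inequality at $\theta_0$, Condition 7 and \eqref{lip} give
\begin{equation}\label{GV}
\begin{aligned}
\|G-G_0\|_2&=O_p\{(s\ell_n\omega_n/n)^{1/2}+(\ell_ns^3\varpi_n)^{1/2}d\}=o_p(\ell_n^{-1/2}),\\
\|V-V_0\|_2&=O_p(\ell_nn^{-1/2}+\ell_n^{1/2}\sigma)=o_p(\ell_n^{-1/2}).
\end{aligned}
\end{equation}
So the singular values of $G$, $V$ and $J$ lie in $[c,C]$ w.p.a.1. The identity $(1+x)^{-1}=1-x+x^2/(1+x)$ yields
\begin{equation}\label{expand}
\eta=\bar g(\theta_0)+G\delta-V\hla+e_1+e_2,
\end{equation}
where $e_1=\bar g(\hth)-\bar g(\theta_0)-G\delta$ and $e_2=\E_n\{x^2g(\hth)/(1+x)\}$. We bound $e_1$, $e_2$ and $G^\T\hla$ in turn.

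First, $|e_1|_2=O_p(\ell_n^{1/2}s\varpi_n^{1/2})|\delta|_2^2$, which is $o_p(|\delta|_2)$ because $|\delta|_2\le s^{1/2}d$. Since $|G\delta+e_1|_2\le3\ell_n^{1/2}\nu_0$, it follows that $|\delta|_2=O_p(\ell_n^{1/2}\nu)$. Hence $|e_1|_2=O_p(\ell_n^{3/2}s\varpi_n^{1/2}\nu^2)$.

Second, $\cF_n$ is nonrandom, so Condition 3 gives $\max_i|x_i|=O_p(\ell_n^{1/2}n^{1/\gamma}\tau_n)$. By \eqref{eig},
\[
|e_2|_2\le C\max_i|x_i|\,\|x\|_n=O_p(\ell_n^{1/2}n^{1/\gamma}\tau_n^2).
\]

Third, $\hth$ locally minimizes $q+P$ in the coordinates of $\cS$. Danskin's theorem and Condition 6 give $|\E_n\{\hla^\T\partial_kg(\hth)/(1+x)\}|\le C\chi_n$ for $k\in\cS$. Removing the denominator changes this average by at most $2\|x\|_n|\hla|_1\omega_n^{1/2}$. Hence $|G^\T\hla|_2=O_p\{s^{1/2}\chi_n+(s\ell_n\omega_n)^{1/2}\tau_n^2\}$.

All three bounds are $o_p(n^{-1/2})$ by \eqref{rates2}. Multiplying \eqref{expand} by $a^\T$, where $a=V^{-1}GJ^{-1/2}\alpha$, gives
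\[
n^{1/2}\alpha^\T J^{1/2}(\delta-\psi)=-n^{1/2}a^\T\bar g(\theta_0)+o_p(1).
\]
Define $a_0$ in the same way from $G_0$ and $V_0$. The inverse and the inverse square root are Lipschitz in operator norm on symmetric matrices with spectrum in $[c,C]$. So \eqref{GV} gives $|a-a_0|_2=o_p(\ell_n^{-1/2})$. Since $n^{1/2}|\bar g(\theta_0)|_2=O_p(\ell_n^{1/2})$, we may replace $a$ by $a_0$. The variable $a_0^\T g(\theta_0)$ has mean zero, variance one and fourth moment $O(\ell_n^2)=o(n)$. Lyapunov's theorem gives \eqref{clt}. \hfill$\Box$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bednorz, W. and Lata{\l}a, R. (2014). On the boundedness of Bernoulli processes. {\sl Annals of Mathematics}, 180, 1167--1203. arXiv:1305.4292.

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. {\sl The Annals of Applied Probability}, 18, 1848--1869.

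Boucheron, S., Lugosi, G. and Massart, P. (2013). {\sl Concentration Inequalities}. Oxford University Press.

Chang, J., Chen, S. X., Tang, C. Y. and Wu, T. T. (2021). High-dimensional empirical likelihood inference. {\sl Biometrika}, 108, 127--147. arXiv:1805.10742.

Chang, J., Hu, Q., Shi, Z. and Zhang, J. (2025). Empirical likelihood approach for high-dimensional moment restrictions with dependent data. arXiv:2502.18970.

Chang, J., Shi, Z. and Zhang, J. (2021). Culling the herd of moments with penalized empirical likelihood. arXiv:2108.03382.

Chang, J., Tang, C. Y. and Wu, T. T. (2018). A new scope of penalized empirical likelihood with high-dimensional estimating equations. {\sl The Annals of Statistics}, 46, 3185--3216. arXiv:1704.00566.

Danskin, J. M. (1967). {\sl The Theory of Max-Min}. Springer.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. {\sl Journal of the American Statistical Association}, 96, 1348--1360.

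Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and fiction. {\sl Econometric Theory}, 21, 21--59.

Newey, W. K. and Smith, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. {\sl Econometrica}, 72, 219--255.

Owen, A. B. (2001). {\sl Empirical Likelihood}. Chapman and Hall/CRC.

Pollard, D. (1984). {\sl Convergence of Stochastic Processes}. Springer.

Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. {\sl The Annals of Statistics}, 22, 300--325.

Shi, Z. (2016). Econometric estimation with high-dimensional moment equalities. {\sl Journal of Econometrics}, 195, 104--119.

Stein, C. (1986). {\sl Approximate Computation of Expectations}. Institute of Mathematical Statistics.

Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). {\sl IEEE Transactions on Information Theory}, 55, 2183--2202.

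\endgroup
\end{document}
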